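\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\hc}[1]{\mathcal{H}^{#1}_{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inv}{^{-1}}

\title{Exact approximation order without regular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandi, Ghosh and Nandi showed that the exactly $\psi$-approximable points have the same Hausdorff dimension as all $\psi$-approximable points, for well-distributed subsets of Ahlfors regular spaces and rapidly decaying $\psi$. We extend their theorem to well-separated subsets of arbitrary complete metric spaces, replacing the regular measure, the distribution hypothesis, monotonicity and summability by one condition on Hausdorff content. We then treat orbits of bounded parabolic and loxodromic fixed points of discrete groups in negative curvature, with no finiteness assumption on the group. For a bounded cusp of any non-elementary Kleinian group, the dimension of the exact set is given by the Hill--Velani formula. For loxodromic points we prove a dichotomy. We also show that the two dimensions can differ on a surface of finite area and pinched negative curvature.
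\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the Hausdorff dimension of exactly approximable sets when no regular measure is available. The model is the approximation of real numbers. For a positive function $\Psi$, let $W(\Psi)$ be the set of real $x$ such that $|x-p/q|<\Psi(q)$ for infinitely many $p/q$, and let
$$\mathrm{Exact}(\Psi):=W(\Psi)\setminus\bigcup_{0<c<1}W(c\Psi).$$
Beresnevich, Dickinson and Velani \cite{BDV} asked for the Hausdorff dimension of this set. Bugeaud \cite{Bu} found it under some restrictions on $\Psi$, and the following form is due to Bugeaud and Moreira \cite{BM}. We write $\dim$ for Hausdorff dimension.

\begin{thm}
If $\Psi$ is non-increasing and $\Psi(q)=o(q^{-2})$, then $\dim\mathrm{Exact}(\Psi)=\dim W(\Psi)$.
\end{thm}

For vectors and matrices, see \cite{BS,HLW}. Bandi, Ghosh and Nandi \cite{BGN} placed the problem in a metric space $(X,d)$. Let $Q\subset X$ be countable and let $R:Q\to(0,\infty)$. As in \cite{TTWW}, we always assume that $\{\xi:R(\xi)\geq t\}$ is finite for each $t>0$. The set $Q$ is \emph{well-separated} if, for some $C\geq1$,
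\begin{equation}\tag{WS}\label{WS}
d(\xi,\eta)\geq C\inv\min\{R(\xi),R(\eta)\}\qquad\text{for all distinct }\xi,\eta\in Q.
\end{equation}
For $\psi:(0,\infty)\to(0,\infty)$ put
$$W_\psi:=\{x\in X: d(x,\xi)<\psi(R(\xi))\text{ for infinitely many }\xi\in Q\},\qquad E_\psi:=W_\psi\setminus\bigcup_{0<c<1}W_{c\psi},$$
and let $\lambda:=\liminf_{r\to0}\log\psi(r)/\log r$ be the lower order of $\psi$. We call $\psi$ \emph{admissible} if it is non-decreasing and $\psi(r)=o(r)$ as $r\to0$.

The theorem of \cite{BGN} says that $\dim E_\psi=\dim W_\psi=\alpha/\lambda$ under three hypotheses: $X$ carries an Ahlfors $\alpha$-regular measure which charges all annuli; $Q$ is well-separated and well-distributed (WDS); and $\psi$ is non-decreasing with $\sum_\xi(\psi(R(\xi))/R(\xi))^\alpha<\infty$. The last condition forces $\lambda\geq2$. Tan, Tian, Wang and Wu \cite{TTWW} obtained Hausdorff measure statements under the weaker condition $\sum_\xi\psi(R(\xi))^\alpha<\infty$, again for Ahlfors regular spaces with non-empty annuli.

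The motivating examples are limit sets of discrete groups, and for these both assumptions on $X$ are restrictive. The Patterson--Sullivan measure of a geometrically finite Kleinian group is Ahlfors regular only if the rank of every cusp equals the critical exponent \cite{SV}. The limit set of a Schottky group has empty annuli at all scales. So one is led to ask:

\begin{center}
\textit{What is the dimension of $E_\psi$ when $X$ is not regular?}
\end{center}

Our main result involves no measure on $X$. A set is called \emph{$s$-annular} if, around each $\xi$, a thin annulus of radius about $\psi(R(\xi))$ holds roughly as much of its $s$-dimensional Hausdorff content as the whole ball does. The precise meaning is given in Definition \ref{annular}.

\begin{thm}\label{main}
Let $Q$ be a well-separated subset of a complete metric space, and let $\psi$ be any positive function with $\psi(r)=o(r)$. If $Y\subset W_\psi$ is $s$-annular and $\mathcal H^s(Y)>0$, then $\dim(E_\psi\cap\overline Y)\geq s$. In particular, if $W_\psi$ is $s$-annular for all $0<s<\dim W_\psi$, then
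$$\dim E_\psi=\dim W_\psi.$$
\end{thm}

This contains the theorem of \cite{BGN}, with no summability condition.

\begin{cor}\label{wds}
Let $Q$ be a WDS subset of a proper $(\alpha,\beta)$-regular space. Then $\dim E_\psi=\dim W_\psi=\alpha/\lambda$ for every admissible $\psi$.
\end{cor}

For groups the method goes further, and also covers cases in which many annuli are empty. Let $H$ be a proper CAT($-1$) space with base point $o$, whose boundary is doubling in the visual metric. Let $\Gamma$ be \emph{any} non-elementary discrete group of isometries of $H$, with limit set $\Lambda$ and critical exponent $\delta$. Let $p\in\Lambda$ have stabiliser $P$. We assume that $p$ is either a loxodromic fixed point, or a bounded parabolic point with $P$ finitely generated. If $H$ is a manifold of pinched negative curvature, doubling and finite generation are automatic \cite{BoS,Bow}. Following \cite{BGN}, we take
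$$X=\Lambda,\qquad Q=\Gamma p,\qquad R(\xi)=\max\{[\gamma]:\gamma p=\xi\},\quad\text{where }[\gamma]:=e^{-\dist(o,\gamma o)}.$$
For $T\geq1$ put $N(T):=\#\{h\in P:[h]\geq T^{-2}\}$. A cusp of rank $k$ in real hyperbolic space has $N(T)\asymp T^k$.

\begin{thm}\label{par}
Let $p$ be parabolic and let $\psi$ be admissible.
\begin{enumerate}
\item If $N(T)\asymp T^k$, then
$$\dim E_\psi=\dim W_\psi=\min\left\{\frac{\delta}{\lambda},\ \frac{\delta+k(\lambda-1)}{2\lambda-1}\right\},$$
the value being $0$ when $\lambda=\infty$.
\item If $\psi(2r)\ll\psi(r)$, then $\dim E_\psi=\dim W_\psi$, whatever the growth of $N$.
\item These two hypotheses cannot both be dropped. There are a surface of finite area and pinched negative curvature, and an admissible $\psi$, for which $\dim E_\psi<\dim W_\psi$.
\end{enumerate}
\end{thm}

The length spectrum of $\Gamma$ is \emph{non-arithmetic} if the translation lengths generate a dense subgroup of $\mathbb R$. This always holds in rank one symmetric spaces \cite{Kim}.

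\begin{thm}\label{lox}
Let $p$ be loxodromic, and let the length spectrum be non-arithmetic.
\begin{enumerate}
\item If $\psi$ is admissible and $\psi(r')/\psi(r)\to1$ whenever $r\to0$ and $r'/r\to1$, then $\dim E_\psi=\dim W_\psi=\delta/\lambda$.
\item Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\dim E_\psi=\dim W_\psi=\delta/\lambda$ for every admissible $\psi$.
\item[(b)] For each $\lambda\in[1,\infty)$ there is an admissible $\psi$ of lower order $\lambda$ with $E_\psi=\emptyset$.
\end{enumerate}
If $\Lambda$ is connected, then \textup{(a)} holds. If $\Gamma$ is convex cocompact and $\delta<1/2$, then \textup{(b)} holds.
\end{enumerate}
\end{thm}

\subsection{Remarks}
\begin{enumerate}
\item In particular, $\dim E_\psi=\dim W_\psi$ for $\psi(r)=r^\lambda$ with $\lambda>1$, for every non-elementary discrete group of isometries of a rank one symmetric space and every bounded parabolic or loxodromic fixed point.
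\item What is new in Theorems \ref{par} and \ref{lox} is the information on $E_\psi$. The formula for $\dim W_\psi$ in Theorem \ref{par}(1) goes back to Hill and Velani \cite{HV} for geometrically finite Kleinian groups. Fishman, Simmons and Urba\'nski \cite{FSU} proved a Jarn\'ik--Besicovitch theorem for general groups. Parkkonen and Paulin \cite{PP} constructed geodesics with exactly prescribed penetration into horoballs and tubes.
\item For the tangency points of the Apollonian gasket one has $k=1$ and $\delta\approx1.3057$. When $1<\lambda<\delta$ we get $\dim E_\psi=(\delta+\lambda-1)/(2\lambda-1)<\delta/\lambda$. So without regularity the formula of \cite{BGN} itself has to change.
\item The condition $\psi(r)=o(r)$ cannot be relaxed to $\psi(r)\leq\eps r$. For the rationals with $R(p/q)=q^{-2}$ and $\psi(r)=\eps r$, the set $W_\psi$ has full measure. The points of $E_\psi$ have partial quotients eventually bounded in terms of $\eps$, so $\dim E_\psi<1$. Nor can non-arithmeticity be dropped from Theorem \ref{lox}(1), as the example of a free group acting on a tree in \cite{BGN} shows.
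\item We do not determine the Hausdorff measure at the critical exponent. For a cusp of irregular growth, or in case (b) above, we do not give a formula for $\dim E_\psi$ valid for every $\psi$.
\end{enumerate}

\section{Preliminaries}

We write $a\ll b$ if $a$ is at most a constant times $b$, and $a\asymp b$ if $a\ll b\ll a$. Balls $B(x,r)$ are open. Throughout, $\psi(r)=o(r)$, and for $0<c<1$ we put
$$\psi_\xi:=\psi(R(\xi)),\qquad B_\xi:=B(\xi,\psi_\xi),\qquad A_c(\xi):=\{x\in X:c^2\psi_\xi\leq d(x,\xi)\leq c\psi_\xi\}.$$
The \emph{Hausdorff content} $\hc{s}(F)$, $s>0$, is the infimum of $\sum r_i^s$ over all countable covers of $F$ by balls $B(x_i,r_i)$.

\begin{defn}[Annular sets]\label{annular}
A set $Y\subset X$ is \emph{$s$-annular} if, for every $c\in(0,1)$ and $\eps>0$, all but finitely many $\xi\in Q$ satisfy
$$\hc{s}(Y\cap A_c(\xi))\geq\big(\psi_\xi/R(\xi)\big)^{\eps}\,\hc{s}(Y\cap 2B_\xi).$$
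\end{defn}

Call $\xi$ \emph{small} if $\psi_\xi\leq R(\xi)/(30C^2)$. All but finitely many points of $Q$ are small. Write $\eta\prec\xi$ if
$$\eta\neq\xi,\qquad R(\eta)\leq R(\xi),\qquad d(\xi,\eta)<\tfrac32(\psi_\xi+\psi_\eta).$$

\begin{lem}\label{chain}
Assume \eqref{WS}, and consider only small points. If $\eta\prec\xi$, then $R(\eta)\leq3C\psi_\xi\leq R(\xi)/10$ and $\psi_\eta\leq\psi_\xi/10$. If $\eta_0\prec\dots\prec\eta_n$, then $B_{\eta_0}\subset2B_{\eta_n}$.
\end{lem}
\begin{proof}
The first assertion follows from $R(\eta)/C\leq d(\xi,\eta)\leq\frac32\psi_\xi+R(\eta)/(2C)$. Consequently a point of $B_{\eta_0}$ is within $\frac32\psi_{\eta_n}+3\sum_{i<n}\psi_{\eta_i}<2\psi_{\eta_n}$ of $\eta_n$.
\end{proof}

\subsection{Hausdorff content}
The content $\hc{s}$ is an outer measure with the same null sets as $\mathcal H^s$. Hence
\begin{equation}\label{BC}
\textstyle\sum_i\hc{s}(F_i)<\infty\quad\Longrightarrow\quad\dim\limsup_iF_i\leq s.
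\end{equation}
If $F\subset B(x,r)$ and $s<s'$, then $\hc{s'}(F)\leq r^{s'-s}\hc{s}(F)$. A map which multiplies distances in $F$ by a factor $\asymp t$ multiplies $\hc{s}(F)$ by a factor $\asymp t^s$.

In our constructions the next lemma takes the place of the mass distribution principle. The idea of carrying content from one scale to the next is familiar from Falconer's work on large intersections \cite{Fal}.

\begin{lem}\label{tree}
Let $X$ be complete and $s>0$. Suppose that each vertex $v$ of a countable rooted tree carries a non-empty closed set $F_v\subset\overline B(x_v,\rho_v)$ and a weight $m_v>0$, with $\rho_v\to0$ and $m_v\to0$ along every infinite branch. Suppose that the children $w$ of each vertex $v$ satisfy
$$F_w\subset F_v,\qquad d(x_w,x_{w'})\geq\tfrac32(\rho_w+\rho_{w'})\quad(w\neq w').$$
Suppose also that for each $v$ there are $\sigma,\theta>0$, $K\geq1$ and sets $G_w\subset\overline B(x_w,K\rho_w)$ such that
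\begin{enumerate}
\item[(a)] $\theta\,\hc{\sigma}(G_w)\leq m_w$ for each child $w$;
\item[(b)] $\theta\,\hc{\sigma}(\bigcup_wG_w)\geq m_v$;
\item[(c)] $\theta\,(9Kr)^\sigma\leq r^s$ whenever $r^s<m_v$.
\end{enumerate}
Let $\mathbb K$ be the set of points $\bigcap_jF_{v_j}$, where $(v_j)$ runs over the infinite branches. Then $\hc{s}(\mathbb K)\geq m_{\mathrm{root}}$.
\end{lem}
\begin{proof}
Fix a countable cover of $\mathbb K$ by balls. Call $v$ \emph{deficient} if the sum of $r^s$ over the balls meeting $F_v$ is less than $m_v$. We claim that a deficient $v$ has a deficient child.

Call a ball $B(x,r)$ of the cover \emph{shared} if it meets $F_w$ for at least two children $w$. For each such $w$, separation gives $\rho_w<4r$, and so $G_w\subset B(x,9Kr)$. Let $I$ be the set of children which meet no shared ball. By (a)--(c),
$$m_v\leq\theta\,\hc{\sigma}\Big(\bigcup_wG_w\Big)\leq\sum_{\text{shared}}r^s+\sum_{w\in I}m_w.$$
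If no child were deficient, the last sum would be at most the sum of $r^s$ over the unshared balls meeting $F_v$. This contradicts the deficiency of $v$, and proves the claim.

So if the root is deficient, there is a branch $(v_j)$ of deficient vertices. Its limit point lies in a ball of the cover, whose radius satisfies $0<r^s<m_{v_j}$ for all $j$. This is impossible.
\end{proof}

\subsection{Hyperbolic metric spaces}
We now work in the setting of Theorems \ref{par} and \ref{lox}; see \cite{DSU} for background. On $\overline H=H\cup\partial H$ put $d(u,v)=e^{-(u|v)_o}\leq1$. This function is continuous, satisfies the triangle inequality, and restricts to the visual metric on $\partial H$. One has $d(u,o)=1$ and $d(u,\gamma o)\geq d(\gamma o,\gamma o)=[\gamma]$. The definition of the Gromov product gives
\begin{equation}\label{id}
d(\gamma u,\gamma v)=\frac{[\gamma]\,d(u,v)}{d(u,\gamma\inv o)\,d(v,\gamma\inv o)}\geq[\gamma]\,d(u,v),
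\end{equation}
and in particular
\begin{equation}\label{id2}
d(\gamma u,\gamma o)=\frac{[\gamma]}{d(u,\gamma\inv o)},\qquad[\gamma g]=\frac{[\gamma][g]}{d(go,\gamma\inv o)^2}.
\end{equation}
The conformal derivative $|\gamma'(u)|=[\gamma]/d(u,\gamma\inv o)^2$ obeys the chain rule. If $a$ is loxodromic, with translation length $\ell$ and attracting and repelling points $a^\pm$, then $|a'(a^+)|=e^{-\ell}$. As $n\to+\infty$, this gives $[a^n]\sim d(a^+,a^-)^2e^{-n\ell}$ and $d(a^no,a^+)\asymp[a^n]$. If $p$ is parabolic, then $|h'(p)|=1$ for $h\in P$, that is, $d(p,h\inv o)=[h]^{1/2}$.

Since $\sum_\xi R(\xi)^s<\infty$ for $s>\delta$, \eqref{BC} gives
\begin{equation}\label{trivial}
\dim W_\psi\leq\delta/\lambda\leq\delta.
\end{equation}

\begin{defn}[Thick pairs]
A pair $(x,r)\in\Lambda\times(0,\infty)$ is \emph{$L$-thick} if some $\gamma\in\Gamma$, called a \emph{witness}, satisfies $r/L\leq[\gamma]\leq d(x,\gamma o)\leq Lr$.
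\end{defn}

Given a finite set $S\subset\partial H$, choose $g\in\Gamma$ with $gS\cap S=\emptyset$. By compactness, for each $w\in\overline H$ one of $w$, $gw$ is at distance $\gg_S1$ from $S$. So, replacing $\gamma$ by $\gamma g\inv$ if necessary and enlarging $L$, we can arrange that a witness has $d(\gamma\inv o,S)\gg_S1$. We call this \emph{turning the witness away from $S$}.

Let $\Lambda_P$ be the limit set of $P$. It has one point if $p$ is parabolic and two if $p$ is loxodromic. Put $\Omega_\eps:=\{w\in\overline H:d(w,\Lambda_P)\geq\eps\}$, and define
$$r_\xi:=\psi_\xi^2/R(\xi)\quad(p\text{ parabolic}),\qquad r_\xi:=\psi_\xi\quad(p\text{ loxodromic}).$$

\begin{lem}\label{geom}
\leavevmode
\begin{enumerate}
\item If $\gamma\inv o\in\Omega_\eps$, then $R(\gamma p)\asymp_\eps[\gamma]$. There is $\eps_0>0$ such that every $\xi\in Q$ equals $\gamma_\xi p$ with $\gamma_\xi\inv o\in\Omega_{\eps_0}$, and such that $\Lambda\setminus\Lambda_P=P\Omega$, where $\Omega:=\Lambda\cap\Omega_{\eps_0}$.
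\item $Q$ is well-separated. If $p$ is parabolic, then $d(\xi,\eta)^2\gg R(\xi)R(\eta)$ for $\xi\neq\eta$.
\item For each $L$ there is $\kappa\geq1$ such that every $L$-thick pair $(z,t)$ admits $\xi\in Q$ with
\begin{equation}\label{near}
d(z,\xi)\leq\kappa t,\qquad t/\kappa\leq R(\xi)\leq\kappa t.
\end{equation}
\item There is $L_*\geq1$ such that, for all but finitely many $\xi$, the pair $(y,r_\xi)$ is $L_*$-thick whenever $y\in\Lambda$ and $\psi_\xi/4\leq d(y,\xi)\leq\psi_\xi$, and $R(\eta)\leq L_*r_\xi$ whenever $\eta\prec\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The orbit $Po$ accumulates only on $\Lambda_P$, so $d(ho,w)\gg_\eps1$ for $h\in P$ and $w\in\Omega_\eps$. By \eqref{id2}, $[\gamma h]\asymp_\eps[\gamma][h]$, which gives the first claim. In the loxodromic case $P$ acts cocompactly on $\overline H\setminus\Lambda_P$, which gives the rest.

In the parabolic case $P$ acts cocompactly on $\Lambda\setminus\{p\}$ by definition. Given $\xi$, choose $y'\in\Lambda$ with $d(y',\xi)\gg1$, and then $\gamma$ with $\gamma p=\xi$ such that $y=\gamma\inv y'$ has $d(y,p)\gg1$. For $w=\gamma\inv o$, \eqref{id} gives $d(y,w)d(p,w)\ll[\gamma]$. Thus either $d(p,w)\gg1$ or $d(p,w)\ll[\gamma]$. The latter holds for only finitely many $w$, because a parabolic point is not conical.

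(2) Let $p$ be parabolic. Then $\widetilde R(\gamma p):=|\gamma'(p)|$ is well defined and comparable to $R(\gamma p)$. By \eqref{id}, the ratio $d(\xi,\eta)^2/(\widetilde R(\xi)\widetilde R(\eta))$ is $\Gamma$-invariant. We may therefore take $\xi=p$ and $\eta\in\Omega$, and then the ratio is $\gg1$.

Let $p=a^+$ be loxodromic. We may suppose $d(\xi,\eta)\leq R(\eta)\leq R(\xi)$. Choose $n\geq0$ so that $g=\gamma_\xi a^n$ has $[g]\asymp R(\eta)$. Then $d(go,\xi)\asymp[g]$, so $d(go,\gamma_\eta o)\ll R(\eta)$, and $[\gamma_\eta\inv g]\gg1$ by \eqref{id2}. Hence $\gamma_\eta\inv\xi=\gamma_\eta\inv gp$ lies in a fixed finite subset of $Q\setminus\{p\}$, and \eqref{id} gives $d(\xi,\eta)\gg R(\eta)$.

(3) Turn the witness $\gamma$ away from $\Lambda_P$, take $\xi=\gamma p$, and use (1) and \eqref{id2}.

(4) Write $y=\gamma_\xi y'$. By \eqref{id}, $u:=d(y',p)\asymp\psi_\xi/R(\xi)$ is small. In the loxodromic case choose $h=a^n$ with $n\geq0$ and $[h]\asymp u$. In the parabolic case write $y'=hy_0$ with $h\in P$ and $y_0\in\Omega$. Then $[h]$ is small, $d(y_0,h\inv o)\asymp1$, and \eqref{id} gives $u\asymp[h]^{1/2}$. In both cases $d(y',ho)\ll[h]\asymp r_\xi/R(\xi)$. Near $p$ the map $\gamma_\xi$ multiplies $d$ by a factor $\asymp R(\xi)$, so $\gamma_\xi h$ is a witness. The last claim follows from Lemma \ref{chain} and (2).
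\end{proof}

We use the theorem of Bishop and Jones \cite{BJ} in the form of \cite[Theorem 1.2.1]{DSU}: for each $0<\sigma'<\delta$ there is an Ahlfors $\sigma'$-regular compact set $J\subset\Lambda$ whose points are uniformly radial with a common constant. In our terms, for some $L$, all pairs $(z,t)$ with $z\in J$ and $t\leq1$ are $L$-thick.

\begin{lem}\label{rich}
For $0<\sigma<\delta$ and $L\geq1$ there is $L'\geq1$ with the following property. For every $L$-thick pair $(x,r)$ there is $Z\subset\Lambda\cap B(x,r/2)$ with $\hc{\sigma}(Z)\geq r^\sigma/L'$ such that, for all $z\in Z$, $t\leq r$ and $\eta\in Q$,
$$(z,t)\text{ is $L'$-thick}\qquad\text{and}\qquad d(z,\eta)\geq\min\{R(\eta),r\}/L'.$$
\end{lem}
\begin{proof}
Take $J$ as above with $\sigma<\sigma'<\delta$. Let $\gamma$ be a witness and $y=\gamma\inv x$, so that $d(y,\gamma\inv o)\geq L^{-2}$ by \eqref{id2}. Put $\eps=1/(8L^5)$ and $V=\{u\in\overline H:d(u,y)<\eps\}$. On $V$ the map $\gamma$ multiplies $d$ by a factor between $r/L$ and $4L^5r$. In particular $\gamma(V\cap\Lambda)\subset B(x,r/2)$.

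By minimality and compactness of $\Lambda$, there is $g$ in a fixed finite subset of $\Gamma$ such that $gJ$ has a point $y_0$ with $d(y_0,y)<\eps/2$. Put $J'=\gamma gJ$, $z_0=\gamma y_0$ and $r_0=\eps[\gamma]/4\asymp r$. Then $B(z_0,2r_0)\subset\gamma V$. So, at points of $\overline B(z_0,r_0)$ and scales below $r_0$, the set $J'$ is Ahlfors regular with uniform constants. For $z\in J'\cap\overline B(z_0,r_0)$ and $t\leq r$, the pair $(z,t)$ is uniformly thick. Indeed $\gamma$ is a witness if $t\asymp r$. If $t/r$ is small, a witness $g'$ for $(\gamma\inv z,t/r)$ has $g'o\in V$, and then $\gamma g'$ is a witness for $(z,t)$.

To avoid $Q$ we use the standard construction of badly approximable points (compare \cite{KTV}). Fix a small $b>0$, put $r_n=b^nr_0$, and start from $\overline B(z_0,r_0)$. Given a ball $\overline B(z,r_n)$ of the construction, choose $\gg b^{-\sigma'}$ points of $J'\cap B(z,r_n/2)$ at mutual distances at least $4r_{n+1}$. By \eqref{WS}, $B(z,2r_n)$ contains at most one $\eta$ with $R(\eta)>4Cr_n$. Discard the chosen point, if any, at distance less than $2r_{n+1}$ from this $\eta$. Keep $\lceil b^{-\sigma}\rceil$ of the others as centres of balls of radius $r_{n+1}$. This is possible if $b$ is small.

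The uniform measure on the resulting Cantor set $Z$ gives mass $\ll(t/r_0)^\sigma$ to balls of radius $t$, so $\hc{\sigma}(Z)\gg r^\sigma$. Also $d(Z,\eta)\geq r_{n+1}$ whenever $R(\eta)>4Cr_n$. Taking the least such $n$ finishes the proof.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main}]
The idea is to follow each point of $Y$ to the first ball $B_\xi$ that it enters, and to trade this ball for its annulus. The trade loses some content, but the loss is negligible compared with the change of scale.

Fix $0<\eps<s$ and put $Q_\xi:=\{\eta\in Q:R(\eta)\leq3C\psi_\xi\}$. Since $\psi(r)=o(r)$, we have $\sup_{\eta\in Q_\xi}\psi_\eta=o(\psi_\xi)$ as $R(\xi)\to0$. We can therefore let $c_\xi\to1$ so slowly that, with $Y_\xi:=Y\cap A_{c_\xi}(\xi)$, all but finitely many $\xi$ satisfy
\begin{equation}\label{slow}
\hc{s}(Y_\xi)\geq\big(\psi_\xi/R(\xi)\big)^{\eps/2}\hc{s}(Y\cap2B_\xi),\qquad\sup_{\eta\in Q_\xi}\psi_\eta\leq\tfrac16(1-c_\xi)\psi_\xi.
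\end{equation}
Deleting finitely many points of $Q$ changes neither $W_\psi$ nor $E_\psi$. So we may assume that all points are small and satisfy \eqref{slow}.

\medskip\noindent\textbf{Constructing the tree}:
The vertices are labelled by points of $Q$. A vertex labelled $\xi$ has centre $\xi$, radius $\psi_\xi$, and
$$F_\xi:=\{x:d(x,Y_\xi)\leq\tfrac12(1-c_\xi)\psi_\xi\}\subset B_\xi,\qquad m_\xi:=18^{-s}\psi_\xi^{-\eps}\hc{s}(Y_\xi)\leq\psi_\xi^{s-\eps}.$$
The root is any $\xi_0$ with $\hc{s}(Y\cap B_{\xi_0})>0$. It exists because $Y\subset W_\psi$. Call $\eta\in Q_\xi$ \emph{maximal} if there is no $\zeta\in Q_\xi$ with $\eta\prec\zeta$. The children of $\xi$ are the maximal $\eta\in Q_\xi$ for which $G_\eta:=Y_\xi\cap2B_\eta$ has $\hc{s}(G_\eta)>0$.

By \eqref{slow}, all weights are positive and $F_\eta\subset B_\eta\subset F_\xi$. Maximality gives the separation of siblings required in Lemma \ref{tree}. Also $R(\eta)\leq R(\xi)/10$, so radii and weights tend to $0$ along branches.

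\medskip\noindent\textbf{Exactness}:
Let $x$ be the limit point of a branch $\xi_0,\xi_1,\dots$. Then $x\in\overline Y$, $x\in B_{\xi_j}$ for all $j$, and $d(x,\xi_j)/\psi_{\xi_j}\to1$. Suppose that $x\in B_\zeta$, where $R(\zeta)\leq R(\xi_0)$ and $\zeta$ is not on the branch. Choose $j$ with $R(\xi_{j+1})<R(\zeta)\leq R(\xi_j)$. Then $\xi_{j+1}\prec\zeta\prec\xi_j$. By Lemma \ref{chain}, $\zeta\in Q_{\xi_j}$, which contradicts the maximality of $\xi_{j+1}$. Hence $\mathbb K\subset E_\psi\cap\overline Y$.

\medskip\noindent\textbf{Estimating the dimension}:
We apply Lemma \ref{tree} with exponent $s-\eps$. At the vertex $\xi$ take $\sigma=s$, $K=2$ and $\theta=18^{-s}\psi_\xi^{-\eps}$. Condition (c) holds because $r^{s-\eps}<m_\xi$ implies $r<\psi_\xi$.

Each point of $Y_\xi\subset W_\psi$ lies in $B_\zeta$ for some $\zeta\in Q_\xi$. By Lemma \ref{chain}, ascending chains in $Q_\xi$ terminate, so the point lies in $2B_\eta$ for a maximal $\eta$. Thus the sets $G_\eta$ of the children cover $Y_\xi$ up to a null set, which gives (b).

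Finally, a child $\eta$ has $R(\eta)\leq3C\psi_\xi$ and $R(\eta)/\psi_\eta\geq(3C)^2$. So by \eqref{slow},
$$m_\eta\geq18^{-s}R(\eta)^{-\eps}\big(R(\eta)/\psi_\eta\big)^{\eps/2}\hc{s}(G_\eta)\geq\theta\,\hc{s}(G_\eta),$$
which is (a). Therefore $\dim\mathbb K\geq s-\eps$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wds}]
We recall what is needed from the definitions in \cite{BGN}. Regularity provides a measure with $\mu(B(x,r))\asymp r^\alpha$, and implies that all small annuli are non-empty. The WDS property provides \eqref{WS} and, for each ball $B$ and all large $k$, a set $Q_B(k)$ of at least $k^\alpha\mu(B)/C$ points $\xi\in Q$ with $1/(Ck)\leq R(\xi)\leq C/k$ and $B(\xi,R(\xi))\subset B$.

By \eqref{WS} and regularity, $\sum_{\xi\in B}R(\xi)^s<\infty$ for every ball $B$ and $s>\alpha$. So $\dim W_\psi\leq\alpha/\lambda$. Now let $0<s<\alpha/\lambda$. We claim that $\hc{s}(W_\psi\cap\overline B(x,r))\gg r^s$ for all $x$ and small $r$.

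Apply Lemma \ref{tree} to a tree of closed balls, a ball of radius $r$ having weight $ar^s$ for a small constant $a$. Given such a ball, let $B$ be the open ball with the same centre and radius. The children are the balls $\overline B(\xi,\psi_\xi/2)$, $\xi\in Q_B(k)$, with $k$ large. Take
$$x_w=\xi,\quad\rho_w=1/(3C^2k),\quad G_w=B(\xi,\rho_w),\quad\sigma=\alpha,\quad K=1,\quad\theta=9^{-\alpha}r^{s-\alpha}.$$
The $G_w$ are disjoint and have total measure $\gg r^\alpha$, so (b) and (c) hold if $a$ is small. Condition (a) holds for arbitrarily large $k$, because $\limsup_kk^\alpha\psi(1/(Ck))^s=\infty$. As $\mathbb K\subset W_\psi$, the claim follows.

Since narrower annuli are non-empty, $A_c(\xi)$ contains a ball of radius $\gg_c\psi_\xi$. Hence $\hc{s}(W_\psi\cap A_c(\xi))\gg_c\psi_\xi^s\gg\hc{s}(2B_\xi)$. So $W_\psi$ is $s$-annular and not $\mathcal H^s$-null, and Theorem \ref{main} gives $\dim E_\psi\geq s$.
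\end{proof}

\section{Proofs of the results for groups}

In a limit set some annuli may be empty, or too poor to be traded for their balls. We therefore steer between selected annuli, using the sets of Lemma \ref{rich}. All balls and annuli are now taken in $\Lambda$.

\begin{prop}\label{crit}
Let $0<s<\sigma_0<\delta$. Suppose that for all $c\in[1/2,1)$ and $L\geq1$ there is $\kappa\geq1$ such that, for arbitrarily small $t$, every $L$-thick pair $(z,t)$ admits $\xi\in Q$ satisfying \eqref{near} and
$$\hc{s}(A_c(\xi))\geq t^{\sigma_0}.$$
Then $\dim E_\psi\geq s$.
\end{prop}
\begin{proof}
Fix $\sigma_1\in(\sigma_0,\delta)$. For $j\geq0$ put $c_j=1-2^{-j}$ and $L_j=2^{j+1}L_*$. Let $L_j'$ be given by Lemma \ref{rich} for $(\sigma_1,L_j)$, and let $\kappa_j$ be given by the hypothesis for $(c_{j+1},L_j')$. Put $a_j=54^{-\sigma_1}/L_j'$ and $b_j=27^{-s}a_j$. We apply Lemma \ref{tree} to a tree with two alternating kinds of vertices.
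\begin{itemize}
\item A \emph{ball of stage $j\geq0$} is a set $\overline B(y,r)$ with $(y,r)$ an $L_j$-thick pair. Its weight is $a_jr^s$.
\item An \emph{annulus of stage $j\geq1$} is a set $\{x:d(x,A_{c_j}(\xi))\leq2^{-j-1}\psi_\xi\}\subset B_\xi$. Its weight is $b_j\hc{s}(A_{c_j}(\xi))$.
\end{itemize}
The root is a ball of stage $0$ and radius $1$, with the identity as witness.

\medskip\noindent\textbf{Step 1}: \emph{Children of a ball $\overline B(y,r)$ of stage $j$.}
Take $Z$ from Lemma \ref{rich}, write $\kappa=\kappa_j$, and let $t\leq r/(4\kappa)$ be a very small value supplied by the hypothesis. Let $\{z_w\}$ be a maximal $5\kappa t$-separated subset of $Z$, and let $\xi_w$ be the point provided for $(z_w,t)$. The children are the annuli of stage $j+1$ around the $\xi_w$. Take
$$x_w=\xi_w,\quad\rho_w=\kappa t,\quad G_w=B(z_w,5\kappa t),\quad\sigma=\sigma_1,\quad K=6,\quad\theta=54^{-\sigma_1}r^{s-\sigma_1}.$$
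Nesting, separation and (c) are immediate, and (b) holds since the $G_w$ cover $Z$. Condition (a) holds once $t$ is so small that $\theta(5\kappa t)^{\sigma_1}\leq b_{j+1}t^{\sigma_0}$. We also take $t$ so small that every $\zeta$ with $R(\zeta)\leq\kappa t$ is small, satisfies Lemma \ref{geom}(4), and has
\begin{equation}\label{prepay}
7C\kappa_{j+1}^2L_{j+1}L_{j+1}'\,\psi_\zeta<R(\zeta).
\end{equation}

\medskip\noindent\textbf{Step 2}: \emph{Children of an annulus of stage $j$ around $\xi$.}
Put $r=2^{-j-1}r_\xi$, and let $\{y_w\}$ be a maximal $3r$-separated subset of $A_{c_j}(\xi)$. By Lemma \ref{geom}(4), the sets $\overline B(y_w,r)$ are balls of stage $j$. They are the children. All conditions of Lemma \ref{tree} hold with
$$x_w=y_w,\quad\rho_w=r,\quad G_w=B(y_w,3r),\quad\sigma=s,\quad K=3,\quad\theta=b_j.$$
Hence $\dim\mathbb K\geq s$.

\medskip\noindent\textbf{Step 3}: \emph{Exactness.}
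Let $x$ be the limit point of a branch whose annuli have centres $\xi_1,\xi_2,\dots$. Then $x\in B_{\xi_j}$ and $d(x,\xi_j)/\psi_{\xi_j}\to1$. Suppose that $x\in B_\zeta$ for some other $\zeta$ with $R(\zeta)\leq R(\xi_1)$. As before, $\xi_{j+1}\prec\zeta\prec\xi_j$ for some $j\geq1$.

Let $r$ be the radius of the ball of stage $j$ on the branch, and let $(z,t)$ be the pair which produced $\xi_{j+1}$. Lemma \ref{geom}(4) gives $R(\zeta)\leq L_jr$, and Lemma \ref{chain} gives $t/\kappa_j\leq R(\xi_{j+1})\leq3C\psi_\zeta$. By Lemma \ref{rich},
$$\frac{R(\zeta)}{L_jL_j'}\leq d(z,\zeta)\leq d(z,x)+d(x,\zeta)\leq2\kappa_jt+\psi_\zeta\leq7C\kappa_j^2\psi_\zeta.$$
Since $R(\zeta)\leq R(\xi_j)$, this contradicts \eqref{prepay} at stage $j-1$. Thus $\mathbb K\subset E_\psi$.
\end{proof}

\subsection{Parabolic points}
Let $p$ be parabolic, and put $M_s(u):=\hc{s}(\{y\in\Lambda:u/2\leq d(y,p)\leq u\})$.

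\begin{lem}\label{cusp}
Let $s>0$ and $0<a<b$. For all sufficiently small $u$ and all $\xi\in Q$,
\begin{equation}\label{thin}
\hc{s}\big(\{y\in\Lambda:au\leq d(y,\xi)/R(\xi)\leq bu\}\big)\asymp_{a,b,s}R(\xi)^sM_s(u),
\end{equation}
and $M_s(u')\asymp M_s(u)$ when $u'\asymp u$. If moreover $s<\delta$ and $N(2T)\ll N(T)$, then
\begin{equation}\label{Ms}
M_s(u)\asymp u^{2s}\inf_{1\leq T\leq1/u}T^s\,\frac{N(1/u)}{N(T)}.
\end{equation}
\end{lem}
\begin{proof}
The Hamenst\"adt metric $D(y,y')=d(y,y')/(d(y,p)d(y',p))$ on $\Lambda\setminus\{p\}$ is $P$-invariant, and the function $|y|:=1/d(y,p)$ is $1$-Lipschitz for $D$. For $y\in\Omega$, $h\in P$ and $g$ in a finite symmetric generating set of $P$, we have $D(hgy,hy)=D(gy,y)\ll1$. Also $|hy|\to\infty$ as $h$ leaves finite sets. So for every $y\in\Lambda\setminus\{p\}$, the numbers $|hy|$, $h\in P$, are $O(1)$-dense in $[0,\infty)$.

Let $S$ and $S'$ be annuli about $p$ whose radii and widths are all $\asymp u$. On each of them $d\asymp u^2D$. By doubling, $S$ is a union of $O_\eps(1)$ pieces of $D$-diameter at most $\eps/u$. If $\eps$ and $u$ are small, the previous paragraph shows that each piece is mapped into $S'$ by an element of $P$. This element distorts $d$ on the piece by a bounded factor. Hence $\hc{s}(S)\ll\hc{s}(S')$, and by symmetry the two contents are comparable. This gives the statement on $M_s(u')$. It also gives \eqref{thin}, because near $p$ the map $\gamma_\xi$ multiplies distances by $(1+o(1))|\gamma_\xi'(p)|$, uniformly in $\xi$, and $|\gamma_\xi'(p)|\asymp R(\xi)$.

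Now let $N$ be doubling. For $y\in\Omega$, \eqref{id} gives $1+D(y,hy)\asymp[h]^{-1/2}$. So a $D$-ball of radius $T\geq1$ meets $\asymp N(T)$ translates $h\Omega$. The annulus defining $M_s(u)$ lies between two $D$-balls of radii $\asymp1/u$. By packing, it is covered by $\ll N(1/u)/N(T)$ $D$-balls of radius $T$. This proves the upper bound in \eqref{Ms}.

Since $\dim\Omega=\dim\Lambda\geq\delta>s$, Frostman's lemma gives a probability measure $\nu$ on $\Omega$ with $\nu(B(y,t))\ll t^s$. The measure $\sum_{h\in P}h_*\nu$ gives the annulus mass $\gg N(1/u)$. It gives a $D$-ball of radius $T$ mass $\ll T^s$ if $T\leq1$, and mass $\ll N(T)$ if $T\geq1$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{par}]
In each application of Proposition \ref{crit} we take $\kappa$ and $\xi$ from Lemma \ref{geom}(3).

\medskip\noindent\textbf{Part (1)}:
For $0<s<\delta$, \eqref{Ms} gives $M_s(u)\asymp u^{e(s)}$ with $e(s)=\max\{s,2s-k\}$. By \eqref{thin}, applied also to the dyadic annuli which make up $B_\xi\setminus\{\xi\}$,
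$$\hc{s}(A_c(\xi))\asymp_c\hc{s}(B_\xi)\asymp R(\xi)^s\big(\psi_\xi/R(\xi)\big)^{e(s)}.$$
Let $s_*$ be the claimed dimension. For finite $\lambda$ it is the solution of $s+(\lambda-1)e(s)=\delta$. If $s_*<s<\delta$, then $\hc{s}(B_\xi)\ll R(\xi)^{\delta+\eps}$ for some $\eps>0$. So \eqref{BC} and \eqref{trivial} give $\dim W_\psi\leq s_*$.

If $0<s<s_*$, there are $\eps>0$ and arbitrarily small $t_0$ with $t_0^s(\psi(t_0)/t_0)^{e(s)}\geq t_0^{\delta-\eps}$. Take $t=\kappa t_0$. Then \eqref{near} gives $t_0\leq R(\xi)\leq\kappa^2t_0$, so $\hc{s}(A_c(\xi))\gg t^{\delta-\eps}$ by monotonicity of $\psi$. Proposition \ref{crit} gives $\dim E_\psi\geq s$.

\medskip\noindent\textbf{Part (2)}:
Let $0<s<s+2\eps<\dim W_\psi$. Splitting $B_\xi$ into dyadic annuli, we find
$$\hc{s+2\eps}(B_\xi)\ll R(\xi)^{s+2\eps}\sup\{M_s(u):u\leq\psi_\xi/R(\xi)\}.$$
The sum of the left side over $\xi$ diverges by \eqref{BC}, whereas $\sum R(\xi)^{\delta+\eps}$ converges. So there are arbitrarily small $t_0$, and $u\leq\psi(t_0)/t_0$, with $M_s(u)\geq t_0^{\delta-\eps-s}$. The exponent is positive by \eqref{trivial}.

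Let $t$ be the first of $t_0,t_0/2,t_0/4,\dots$ with $\psi(t)/t\leq u$. Since $\psi$ is doubling, $\psi(t)/t\asymp u$, and so $\psi_\xi/R(\xi)\asymp u$ for every $\xi$ as in \eqref{near}. Lemma \ref{cusp} gives $\hc{s}(A_c(\xi))\gg t^sM_s(u)\geq t^{\delta-\eps}$, and Proposition \ref{crit} gives $\dim E_\psi\geq s$.

\medskip\noindent\textbf{Part (3)}:
We use a cusp with oscillating curvature, of the kind introduced by Dal'bo, Otal and Peign\'e \cite{DOP}. Start with a cusped surface of finite area and curvature $-4$. Replace the metric far out in one cusp by $dt^2+e^{-2\phi(t)}dx^2$, $x\in\mathbb R/\mathbb Z$, where $2\leq\phi'\leq10$ and $|\phi''|\leq1$. The curvature $\phi''-\phi'^2$ lies in $[-101,-3]$. Let $\phi'$ alternate between the values $2$ and $10$, with transitions of bounded length. Choose the intervals of constancy so that the ratio of each length to the sum of the earlier lengths tends to infinity.

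If $h$ generates $P$, then $\dist(o,h^no)=2\phi\inv(\log|n|)+O(1)$ for large $|n|$ (see \cite{DOP}). Hence $N(T)\asymp e^{\phi(\log T)}$. In particular $N$ is doubling, and $\limsup\log N(T)/\log T=10$, so $\delta\geq5$. Let $\log T_j$ be the right end of the $j$th interval on which $\phi'=2$. Then
$$N(T)=T^2\,T_j^{o(1)}\quad(1\leq T\leq T_j),\qquad N(T)=T^{10}\,T_j^{-8+o(1)}\quad(T_j\leq T\leq T_j^2).$$
Thus $N(T)\leq T^4T_j^{o(1)}$ for $T\leq T_j^{4/3}$, with equality at $T=T_j^{4/3}$. By \eqref{Ms},
$$M_4(T_j\inv)\leq T_j^{-6+o(1)},\qquad M_4(T_j^{-4/3})=T_j^{-16/3+o(1)}.$$
Define $t_j$ by $t_j^{\delta-4}=T_j^{-17/3}$. For $t_j\leq r<t_{j-1}$ put $\psi(r)=r/T_j$ and $\widetilde\psi(r)=r/T_j^{4/3}$, and extend both functions monotonically to large $r$. They are admissible.

If $t_j\leq R(\xi)<t_{j-1}$, then
$$\hc{4}(B_\xi\setminus\tfrac12B_\xi)\ll R(\xi)^4\,T_j^{-6+o(1)}\leq R(\xi)^{4+\frac{18}{17}(\delta-4)-o(1)}.$$
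The exponent tends to a number greater than $\delta$, so these terms are summable. Since $E_\psi\subset\limsup(B_\xi\setminus\frac12B_\xi)$, we get $\dim E_\psi\leq4$.

On the other hand, $t_j^4M_4(T_j^{-4/3})=t_j^{4+\frac{16}{17}(\delta-4)+o(1)}$, and \eqref{Ms} gives $M_s(u)\gg u^{2(s-4)}M_4(u)$ for $4<s<\delta$. So for $s$ slightly greater than $4$ there is $\eps>0$ with $t_j^sM_s(T_j^{-4/3})\geq t_j^{\delta-\eps}$ for large $j$. Apply \eqref{thin} and Proposition \ref{crit} to $\widetilde\psi$, with $t=\kappa t_j$. We obtain $\dim W_\psi\geq\dim E_{\widetilde\psi}\geq s>4$.
\end{proof}

\subsection{Loxodromic points}
Here an annulus may be empty, so $R(\xi)$ has to be controlled to within a factor close to $1$. This is where the length spectrum enters.

\begin{lem}\label{dense}
Let the length spectrum be non-arithmetic. For $L\geq1$ and $\eps>0$ there is $\kappa\geq1$ such that, for every $L$-thick pair $(z,t)$, every $q\in\Lambda$ and every $0<t'\leq t/\kappa$, some $\gamma\in\Gamma$ satisfies
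$$d(z,\gamma o)\leq\kappa t,\qquad d(\gamma\inv o,q)\leq\eps,\qquad|\log([\gamma]/t')|\leq\eps.$$
\end{lem}
\begin{proof}
By compactness it suffices to treat a fixed $q$. Choose loxodromic elements $a_1,\dots,a_k$ whose lengths $\ell_i$ generate a group meeting $(0,\eps/2)$. Then, for every $n$, the sums $\sum n_i\ell_i$ with all $n_i\geq n$ are $\eps/2$-dense in some half-line. After conjugating the $a_i$, we may assume that $d(a_k^-,q)<\eps/2$ and $a_i^-\neq a_{i+1}^+$.

Put $g=a_1^{n_1}\cdots a_k^{n_k}$. By \eqref{id2} and induction on $k$, as $\min n_i\to\infty$ we have $go\to a_1^+$ and $g\inv o\to a_k^-$, and $\log[g]+\sum n_i\ell_i$ converges. Turn the witness $\gamma_0$ of $(z,t)$ away from $a_1^+$, and put $\gamma=\gamma_0g$. By \eqref{id2}, uniformly in $\gamma_0$,
$$d(\gamma o,\gamma_0o)\ll t,\qquad d(\gamma\inv o,g\inv o)\to0,\qquad[\gamma]=(1+o(1))\,|\gamma_0'(a_1^+)|\,[g].$$
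Since $|\gamma_0'(a_1^+)|\asymp t$, a suitable choice of large $n_i$ works whenever $t'/t$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lox}]
For $w\in\Omega_{\eps_0/2}$ put $\Phi(w):=d(p,w)^2\max_{h\in P}[h]/d(ho,w)^2$. Since $d(ho,w)\gg1$, this function is Lipschitz and $\Phi\asymp1$. If $w=\gamma\inv o\in\Omega_{\eps_0/2}$ and $\xi=\gamma p$, then \eqref{id} and \eqref{id2} give, for $y$ near $p$,
\begin{equation}\label{phase}
R(\xi)=\frac{[\gamma]\Phi(w)}{d(p,w)^2},\qquad\frac{d(\gamma y,\xi)}{R(\xi)}=\big(1+O(d(y,p))\big)\frac{d(y,p)}{\Phi(w)}.
\end{equation}
Define
$$\Delta:=\{d(y,p)/\Phi(q):y\in\Lambda\setminus\{p\},\ q\in\Omega\}.$$
Say that $\Delta$ \emph{has gaps} if there are $c<1$ and $u_j\downarrow0$ with $\Delta\cap[c^2u_j,u_j]=\emptyset$.

\medskip\noindent\textbf{Step 1}: \emph{A sufficient condition.}
By \eqref{trivial}, only lower bounds are needed, and we may assume $\lambda<\infty$. Let $s>0$ and $\lambda<\lambda_1<\lambda_2$ with $s\lambda_2<\delta$. Given $c\in[1/2,1)$, put $\beta=\frac1{10}\log(1/c)$. Suppose that for each such $c$ there is $\eps\in(0,\beta]$ such that arbitrarily small $\tau$ satisfy:
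\begin{enumerate}
\item[(i)] $\psi(\tau)\geq\tau^{\lambda_2}$;
\item[(ii)] $\psi(e^\eps\tau)\leq e^\beta\psi(e^{-\eps}\tau)$;
\item[(iii)] $c^{3/2}\psi(\tau)/\tau$ is within a factor $e^\beta$ of some $u=d(y,p)/\Phi(q)\in\Delta$.
\end{enumerate}
We claim that $\dim E_\psi\geq s$.

Given $L$, take $\kappa$ from Lemma \ref{dense} with a tolerance much smaller than $\eps$ and $\eps_0$. Put $t=\kappa\tau$ and $t'=\tau\,d(p,q)^2/\Phi(q)\leq\tau$. For an $L$-thick pair $(z,t)$ the lemma provides $\gamma$, and we put $\xi=\gamma p$. Then $d(z,\xi)\ll t$. By \eqref{phase}, both $R(\xi)/\tau$ and $d(\gamma y,\xi)/(uR(\xi))$ lie in $[e^{-\eps},e^\eps]$ when $\tau$ is small. So \eqref{near} holds with a larger constant.

By (ii) and (iii), $d(\gamma y,\xi)/\psi_\xi$ is within a factor $e^{4\beta}$ of $c^{3/2}$, so it lies in $[c^{1.9},c^{1.1}]$. Thus $A_c(\xi)$ contains a ball about $\gamma y$ of radius $\asymp_c\psi_\xi$. By Lemma \ref{geom}(4), its centre and radius form an $O_c(1)$-thick pair. Lemma \ref{rich} and (i) now give $\hc{s}(A_c(\xi))\gg\psi_\xi^s\gg t^{s\lambda_2}$, and Proposition \ref{crit} proves the claim.

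\medskip\noindent\textbf{Step 2}: \emph{Proof of \textup{(1)}.}
By the hypothesis on $\psi$, (ii) holds for all small $\tau$ if $\eps$ is small. Take an arbitrarily small $t_0$ with $\psi(t_0)\geq t_0^{\lambda_1}$. Letting $y$ run through an orbit of $P$, we find $u\in\Delta$ with $u\asymp\psi(t_0)/t_0$ and $u\leq c^{3/2}\psi(t_0)/t_0$.

Decrease $\tau$ from $t_0$ in small multiplicative steps. The quantity $c^{3/2}\psi(\tau)/\tau$ tends to $0$ and changes by a factor at most $e^\beta$ at each step. So (iii) holds for some $\tau\leq t_0$. For this $\tau$ we have $\psi(\tau)\gg\tau t_0^{\lambda_1-1}\geq\tau^{\lambda_1}$, which gives (i).

\medskip\noindent\textbf{Step 3}: \emph{If $\Delta$ has no gaps, then \textup{(a)} holds.}
Now (iii) holds for all small $\tau$. With $t_0$ as in Step 2, monotonicity gives (i) throughout $[t_0,t_0^{\lambda_1/\lambda_2}]$. This interval has logarithmic length $(1-\lambda_1/\lambda_2)\log(1/t_0)$, and $\log\psi$ increases on it by at most $\lambda_1\log(1/t_0)$. So on some subinterval of logarithmic length $2\eps$ the increase is $O_{\lambda_1,\lambda_2}(\eps)$. This gives (ii) if $\eps$ is small.

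\medskip\noindent\textbf{Step 4}: \emph{If $\Delta$ has gaps, then \textup{(b)} holds.}
Take $c$ and $u_j$ from the definition of gaps, and let $1\leq\lambda<\infty$. For small $r$ let $j(r)$ be the least $j$ with $u_j\leq r^{\lambda-1}/\log(1/r)$, and put $\psi(r)=c\,u_{j(r)}r$. This defines an admissible function of lower order $\lambda$.

Suppose $x\in E_\psi$. Then $d(x,\xi)/\psi_\xi\to1$ along a sequence of distinct $\xi$, and we may assume that $\gamma_\xi\inv o\to q\in\Omega$. By \eqref{id}, $y=\gamma_\xi\inv x$ tends to $p$. By \eqref{phase}, $\Delta$ contains numbers $(1+o(1))\,c\,u_{j(R(\xi))}$, a contradiction. Hence $E_\psi=\emptyset$. As $\delta>0$, (a) and (b) exclude each other.

\medskip\noindent\textbf{Step 5}: \emph{The two examples.}
If $\Lambda$ is connected, then $d(y,p)$ takes all small positive values, so $\Delta$ has no gaps.

If $\Gamma$ is convex cocompact, then $\Lambda$ is Ahlfors $\delta$-regular \cite{Coo}. The elements of $\Delta\cap[u/2,u]$ come from points $y$ with $d(y,p)\ll u$. Cover these points by $O(\eps^{-\delta})$ balls of radius $\eps u$, and cover $\Omega$ by $O(\eps^{-\delta})$ balls of radius $\eps$. Since $\Phi$ is Lipschitz, $\Delta\cap[u/2,u]$ is covered by $O(\eps^{-2\delta})$ intervals of length $O(\eps u)$. If $\delta<1/2$, fix $\eps$ so that their total length is below $u/4$. Then, for every small $u$, the set $[u/2,u]\setminus\Delta$ contains an interval of length $\gg u$. So $\Delta$ has gaps.
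\end{proof}

\end{document}
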